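\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fh}{\mathfrak h}
\newcommand{\Y}{\mathrm Y}
\newcommand{\rU}{\mathrm U}
\newcommand{\B}{\mathbf B}
\newcommand{\J}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
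\newcommand{\cN}{\mathcal N}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}

\title{Classification of $K$-matrices for Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mathfrak g$ be a complex simple Lie algebra and let $V$ be any nontrivial finite-dimensional irreducible module over its Yangian. We find all invertible meromorphic solutions of the reflection equation, untwisted or twisted, for the rational $R$-matrix of $V$. No ansatz and no condition at infinity is imposed. The solutions form two families. The first consists of the intertwiners of twisted Yangians, and is parametrized by an involution of $\mathfrak g$ and a central element of its fixed-point subalgebra. The second is parametrized by the nonzero $E\in\mathfrak g$ with $(\operatorname{ad}E)^3=0$; it occurs in every type, and its symmetry algebras are not reductive. The main step computes the classical limit of the coideal subalgebra attached to an arbitrary solution. As a consequence, every solution is rational and unitary up to a scalar factor, and extends to all finite-dimensional irreducible modules.
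\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Each finite-dimensional irreducible module over the Yangian $\Y=\Y(\g)$ of a simple Lie algebra gives a rational solution of the Yang--Baxter equation \cite{Dri85}, and hence an integrable spin chain. Integrable boundary conditions for this chain are described by the reflection equation of Cherednik and Sklyanin \cite{Che84,Skl88}. Its invertible solutions are called $K$-matrices.

The problem of finding all $K$-matrices has mostly been studied one $R$-matrix at a time. The answer is known for the vector representation of $\mathfrak{sl}_N$; see \cite{AAC04}. For the vector representations of $\mathfrak{so}_N$ and $\mathfrak{sp}_N$, the diagonal, antidiagonal and mixed solutions are listed in \cite{AAC03}. Examples led Delius, MacKay and Short to relate $K$-matrices to symmetric pairs and to twisted Yangians \cite{DMS01,Mac02}. The closest general result known to us is due to Gombor \cite{Gom20}. He showed that if a $K$-matrix has an invertible limit at infinity, then its symmetry algebra is fixed by an involution. He also studied some solutions without such a limit, whose symmetry algebras are not reductive. In the trigonometric case, $K$-matrices for all irreducible modules are constructed in \cite{AV}, and a classification for vector representations is conjectured in \cite{RV16}.

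\subsection{Motivation}

Lu \cite{Lu26} recently determined all coideal subalgebras of $\Y$ whose classical limit is the twisted current algebra of a given symmetric pair. The symmetric pair is an input to that theorem. Twisted Yangians, however, come from the reflection equation, in which no symmetric pair appears. This raises two questions. Does the reflection equation itself force the classical limit assumed in \cite{Lu26}? If it does not, what are the other solutions? We answer both, for every $\g$ and every irreducible module.

\subsection{Main results}

Let $x$ and $\J(x)$, $x\in\g$, be Drinfeld's generators of $\Y$. For a $\Y$-module $U$ and an automorphism $\phi$ of $\Y$, let $U^\phi$ be the pullback of $U$. We use the automorphisms induced by those of $\g$, and the two automorphisms
\[
 \sigma_c:\J(x)\mapsto\J(x)+cx,\qquad \iota:\J(x)\mapsto-\J(x),
\]
which fix $\g$. Put $U(c)=U^{\sigma_c}$. All $\Y$-modules denoted by $U,V,W,N$ are finite-dimensional. For irreducible $U,U'$, let
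\[
 \check R_{UU'}(a-b):U(a)\otimes U'(b)\longrightarrow U'(b)\otimes U(a)
\]
be the rational intertwiner that exchanges the highest weight vectors.

Fix an irreducible module $V$ with $\dim V>1$ and an automorphism $\tau$ of $\g$, and put $W=V^{\iota\tau}$. A \emph{$K$-matrix} is a meromorphic $\Hom(V,W)$-valued function $K(u)$ on a connected open subset of $\C$, with $\det K\not\equiv0$, such that
\begin{equation}\label{eq:RE}
 K_1(u)\,\check R_{WV}(-u-v)\,K_1(v)\,\check R_{VV}(u-v)
 =\check R_{WW}(u-v)\,K_1(v)\,\check R_{WV}(-u-v)\,K_1(u).
\end{equation}
Here $K_1=K\otimes1$, and both sides map $V(u)\otimes V(v)$ to $W(-u)\otimes W(-v)$. For the vector representation of a classical Lie algebra and $\tau=\id$, we have $W=V$, and \eqref{eq:RE} is Sklyanin's equation. For $\mathfrak{sl}_N$ and outer $\tau$, it is the twisted reflection equation.

An \emph{involution} of $\g$ is an automorphism $\omega$ with $\omega^2=\id$; we allow $\omega=\id$. For $\zeta$ in the center $\mathfrak z(\g^\omega)$, let $\B_{\omega,\zeta}\subset\Y$ be the twisted Yangian with central parameter $\zeta$; see \S\ref{ssec:twisted}.

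\begin{maintheorem}[Classification]\label{thm:A}
Every $K$-matrix is a scalar function times exactly one of the following rational $K$-matrices.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item The intertwiner $K_{\omega,\zeta}(u):V(u)\to W(-u)$ of $\B_{\omega,\zeta}$, which exists and is unique up to a scalar. Here $\omega$ is any involution with $V^\omega\cong V^\tau$, and $\zeta\in\mathfrak z(\g^\omega)$.
\item If $V^\tau\cong V$, the solution $K_E(u)$ constructed in Proposition~\ref{prop:nil-existence}. Here $E$ is any nonzero element of $\g$ with $(\ad E)^3=0$.
\end{enumerate}
\end{maintheorem}

The condition $V^\omega\cong V^\tau$ holds whenever $\omega\tau^{-1}$ is inner. Apart from the two isomorphism conditions, the list does not depend on $V$. The elements in (II) are the nilpotent elements of height two. Their orbits can be read off from the weighted Dynkin diagrams in \cite{CM93}:
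\[
\begin{array}{l|l}
 \mathfrak{sl}_N,\ \mathfrak{sp}_N & E^2=0\\
 \mathfrak{so}_N & E^2=0,\ \text{and Jordan type }(3,1^{N-3})\\
 \mathsf G_2 & A_1\\
 \mathsf F_4 & A_1,\ \widetilde A_1\\
 \mathsf E_6,\ \mathsf E_8 & A_1,\ 2A_1\\
 \mathsf E_7 & A_1,\ 2A_1,\ (3A_1)''
\end{array}
\]
For example, up to conjugation and scalars, every $V$ has exactly three $K$-matrices in type $\mathsf G_2$, and exactly five in each of the types $\mathsf F_4$ and $\mathsf E_8$.

The proof rests on a structure theorem. A rational matrix $K(u)$ \emph{intertwines} $y\in\Y$ if $K(u)\pi_{V(u)}(y)=\pi_{W(-u)}(y)K(u)$. Its \emph{symmetry algebra} $\fs$ is the Lie algebra of all $x\in\g$ that it intertwines. Recall that $\Y$ is filtered, with $\gr\Y=\rU(\g[t])$.

\begin{maintheorem}[Boundary algebras]\label{thm:B}
Let $K$ be a rational $K$-matrix with symmetry algebra $\fs$. The coefficients of Sklyanin's matrix \eqref{eq:S} generate the largest right coideal subalgebra $B(K)\subset\Y$ intertwined by $K$, and
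\[
 \gr B(K)=\rU\bigl(\fs[t^2]\oplus t\,\fs^\perp[t^2]\bigr).
\]
In particular, $[\fs^\perp,\fs^\perp]\subset\fs$.
\end{maintheorem}

If $\fs\cap\fs^\perp=0$, this is the classical limit assumed in \cite{Lu26}, and Lu's theorem leads to family (I). Otherwise, $K$ degenerates under conjugation to the $\g$-invariant solution, and a deformation argument leads to family (II). There $\fs$ is the centralizer $\g_E$ of $E$, and $\fs^\perp=[E,\g]$. No case-by-case analysis is used.

The existence of family (I) is expected from \cite{DMS01,Mac02}, and we include a short proof because we need it for every $V$. The new results are Theorem~\ref{thm:B}, the construction of family (II) in general, and the completeness of the list. We do not treat operator-valued solutions or trigonometric $R$-matrices.

\subsection{Organization}

Section~\ref{sec:prelim} collects the results that we quote. Theorem~\ref{thm:B} is proved in Section~\ref{sec:boundary}. Sections~\ref{sec:symmetric} and~\ref{sec:nilpotent} treat the rational solutions with $\fs\cap\fs^\perp=0$ and $\fs\cap\fs^\perp\ne0$, respectively. Section~\ref{sec:final} passes to meromorphic solutions, completes the proof of Theorem~\ref{thm:A}, and derives unitarity.

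\section{Preliminaries}\label{sec:prelim}

\subsection{The Yangian}

We follow the conventions of \cite{Lu26} with $\hbar=1$. Let $(\cdot,\cdot)$ be the invariant form on $\g$, let $\{x_r\}$ and $\{x^r\}$ be dual bases, and put $\Omega=\sum_rx_r\otimes x^r$ and $C_\g=\sum_rx_rx^r$. The elements of $\g$ are primitive in $\Y$, and
\[
 [x,\J(y)]=\J([x,y]),\qquad
 \Delta(\J(x))=\J(x)\otimes1+1\otimes\J(x)+\tfrac12[x\otimes1,\Omega].
\]
Giving $x$ degree zero and $\J(x)$ degree one defines a filtration $F_n$, with $F_{-1}=0$, such that $\gr\Y=\rU(\g[t])$ as Hopf algebras. The class of $y\in F_n$ in $F_n/F_{n-1}$ is its \emph{symbol}. For $y\in F_n$, the polynomial $\sigma_u(y)$ has degree at most $n$ in $u$. Its coefficient of $u^n$ is the symbol of $y$ evaluated at $t=1$, as one checks on monomials in the generators.

An automorphism or anti-automorphism $\phi$ of $\g$ extends to one of $\Y$ by $\J(x)\mapsto\J(\phi x)$; see \cite[\S\S2.3, 4.4]{Lu26}. The extended automorphisms and the $\sigma_c$ preserve $\Delta$. The automorphism $\iota$ exists because each defining relation of $\Y$ is either even or odd in $\J$. It reverses $\Delta$ and satisfies $\sigma_c\iota=\iota\sigma_{-c}$. Hence $U(u)^{\iota\phi}=U^{\iota\phi}(-u)$ for every automorphism $\phi$ of $\g$. When $u$ is a variable, $U(u)$ is understood over the field $\C(u)$.

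\subsection{$R$-matrices}

We use the following results of Drinfeld \cite{Dri85}; proofs are given in \cite{GTLW21}. There is a unique series $\cR(s)=1+\sum_{n\geqslant0}\cR_ns^{-n-1}$, with $\cR_n\in\Y\otimes\Y$, such that
\begin{gather*}
 \cR(s)\,(\sigma_s\otimes\id)\Delta(y)=(\sigma_s\otimes\id)\Delta^{\mathrm{op}}(y)\,\cR(s)\qquad(y\in\Y),\\
 (\Delta\otimes\id)\cR=\cR_{13}\cR_{23},\qquad(\id\otimes\Delta)\cR=\cR_{13}\cR_{12}.
\end{gather*}
It satisfies $\cR(s)^{-1}=\cR_{21}(-s)$ and $(\sigma_a\otimes\sigma_b)\cR(s)=\cR(s+a-b)$. Its classical limit is $\Omega/(s+t_1-t_2)$, in the sense that
\begin{equation}\label{eq:R-symbol}
 \cR_n\ \text{has filtration degree at most $n$ and symbol}\ \Omega\,(t_2-t_1)^n.
\end{equation}
For irreducible $U,U'$, let $\rho_{UU'}(s)$ be the eigenvalue of $\cR(s)$ on the product of the highest weight vectors. Then $R_{UU'}(s)=\rho_{UU'}(s)^{-1}(\pi_U\otimes\pi_{U'})\cR(s)$ is rational, and $\check R_{UU'}=\operatorname{flip}\circ R_{UU'}$. We also use that $U(s)\otimes U'$ is irreducible for generic $s\in\C$; see \cite{GW23}.

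Uniqueness of $\cR$ gives $(\tau\otimes\tau)\cR=\cR$ and $(\iota\otimes\iota)\cR=\cR_{21}$. The modules $V$ and $W$ have the same underlying space, and we obtain
\begin{equation}\label{eq:WW}
 R_{WW}(-s)^{-1}=R_{VV}(s),\qquad
 \rho_{WW}(-s)\rho_{VV}(s)=1,\qquad \rho_{VW}(s)\rho_{WV}(-s)=1.
\end{equation}
For two $\Hom(V,W)$-valued functions $X$ and $K$, put
\begin{equation}\label{eq:D}
\begin{split}
 D(X,K)={}&X_1(u)\,R_{VW}(u+v)^{-1}K_2(v)\,R_{VV}(u-v)\\
 &-R_{WW}(v-u)^{-1}K_2(v)\,R_{WV}(-u-v)\,X_1(u).
\end{split}
\end{equation}
Then \eqref{eq:RE} is the equation $D(K,K)=0$.

Let $G$ be the simply connected group with Lie algebra $\g$. It acts by $g\cdot K=\pi_W(g)K\pi_V(g)^{-1}$, and this action preserves \eqref{eq:RE} and $\det K$. The stabilizer of $K$ has Lie algebra $\fs$. Each orbit spans a finite-dimensional complex vector space, in which we take its closure.

\subsection{Coideal subalgebras}

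A \emph{right coideal subalgebra} is a unital subalgebra $B\subset\Y$ with $\Delta(B)\subset B\otimes\Y$. We write $B^+$ for the kernel of the counit $\varepsilon$ on $B$. Subspaces and quotients carry the induced filtrations.

\begin{lemma}\label{lem:coideal}
Let $B$ be a right coideal subalgebra. Then $\gr B=\rU(\fl)$ for a graded Lie subalgebra $\fl=\bigoplus_n\fl_nt^n$ of $\g[t]$. The left ideal $\Y B^+$ is a two-sided coideal, and $\gr(\Y B^+)=\rU(\g[t])\,\fl$.
\end{lemma}

\begin{proof}
The graded subalgebra $\gr B$ is a right coideal of $\rU(\g[t])$. By cocommutativity it is a subbialgebra, so it is the enveloping algebra of its space $\fl$ of primitive elements. For $b\in B^+$ we have $\Delta(b)-1\otimes b\in B^+\otimes\Y$, so $\Y B^+$ is a coideal.

By the PBW theorem, $\rU(\g[t])$ has a homogeneous basis as a right $\rU(\fl)$-module. Let $P\subset\Y$ be the span of lifts of this basis. Multiplication $P\otimes B\to\Y$ is an isomorphism of filtered spaces, and it maps $P\otimes B^+$ onto $\Y B^+$. The last assertion follows.
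\end{proof}

\subsection{Twisted Yangians}\label{ssec:twisted}

Let $\omega$ be an involution, with $(+1)$-eigenspace $\kk$ and $(-1)$-eigenspace $\pp$, and let $\zeta\in\mathfrak z(\kk)$. If $\omega\ne\id$, then $\B_{\omega,\zeta}$ is generated by $\kk$ and the elements
\begin{equation}\label{eq:b}
 b(y)=\J(y)+[Z,y]\quad(y\in\pp),\qquad Z=\tfrac14C_\kk+\zeta,
\end{equation}
where $C_\kk$ is the Casimir element of the restricted form. If $\omega=\id$, then $\zeta=0$, and $\B_{\id,0}$ is generated by $\g$ and the elements
\[
 \mathcal G(x)=\frac1{c_\g}\sum_r[\J(x_r),\J([x^r,x])]-\tfrac14[\J(x),C_\g]\qquad(x\in\g),
\]
where $c_\g$ is the eigenvalue of $C_\g$ on $\g$. By \cite[Lem.~6.1]{Lu26},
\begin{equation}\label{eq:G-shift}
 \sigma_u\mathcal G(x)=\mathcal G(x)+2u\J(x)+u^2x.
\end{equation}

\begin{theorem}[{\cite[Thms.~4.4, 5.3, 6.3, 6.4 and Rem.~2.9]{Lu26}}]\label{thm:Lu}
The right coideal subalgebras $B\subset\Y$ with $\gr B=\rU(\kk[t^2]\oplus t\pp[t^2])$ are exactly the $\sigma_a(\B_{\omega,\zeta})$ with $a\in\C$ and $\zeta\in\mathfrak z(\kk)$. The pair $(a,\zeta)$ is determined by $B$.
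\end{theorem}

\section{The boundary algebra of a solution}\label{sec:boundary}

For a module $U$, put $L_U(v)=(\id\otimes\pi_U)\cR(-v)$. Let $K$ be a rational $K$-matrix. Following Sklyanin \cite{Skl88}, we form
\begin{equation}\label{eq:S}
 \cS(v)=L_W(-v)^{-1}K(v)L_V(v)\in\bigl(\Y\otimes\Hom(V,W)\bigr)(\!(v^{-1})\!).
\end{equation}
Let $B(K)$ be the subalgebra generated by the coefficients of its entries. It is a right coideal subalgebra, because
\[
 (\Delta\otimes\id)\cS(v)=L_W(-v)_{23}^{-1}\,\cS(v)_{13}\,L_V(v)_{23}.
\]
This passage from a solution to a coideal subalgebra, and the next lemma, are standard; see \cite{DM03,KS09}.

\begin{lemma}\label{lem:intertwine}
If $X(u)$ is rational and $D(X,K)=0$, then $X$ intertwines $B(K)$.
\end{lemma}

\begin{proof}
Expand \eqref{eq:D} at $v=\infty$. By \eqref{eq:WW},
\[
 \frac{\rho_{VV}(u-v)}{\rho_{VW}(u+v)}=\frac{\rho_{WV}(-u-v)}{\rho_{WW}(v-u)}.
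\]
The product of $D(X,K)$ with this scalar is $X_1(u)\pi_{V(u)}(\cS(v))-\pi_{W(-u)}(\cS(v))X_1(u)$.
\end{proof}

The leading coefficient of $K$ at infinity may be singular, so the symbols of the elements of $B(K)$ cannot be read off from \eqref{eq:S}. We use traces instead, since they are unchanged under conjugation by $K$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The trace forms of $\g$ on $V$ and on $W$ are the same nonzero multiple of $(\cdot,\cdot)$. Put $B=B(K)$ and write $\gr B=\rU(\fl)$ as in Lemma~\ref{lem:coideal}.

\emph{Step 1: an upper bound.}
Let $B'$ be any right coideal subalgebra intertwined by $K$, with $\gr B'=\rU(\fl')$. Take $b,b'\in B'$ with symbols $xt^n$ and $x't^m$. The operators $\pi_{V(u)}(bb')$ and $\pi_{W(-u)}(bb')$ are conjugate by $K(u)$. Comparing the coefficients of $u^{n+m}$ in their traces, we get $(x,x')=(-1)^{n+m}(x,x')$. Thus
\begin{equation}\label{eq:upper}
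 \fl'_m\subset(\fl'_n)^\perp\qquad\text{if $n+m$ is odd}.
\end{equation}
By Lemma~\ref{lem:intertwine}, this applies to $B'=B$.

\emph{Step 2: a lower bound.}
Let $y\in\fl_n^\perp$. By Lemma~\ref{lem:coideal} and the PBW theorem, $\gr(\Y B^++\C1)$ meets $\g t^n$ in $\fl_nt^n$. Hence there is a linear functional $\varphi$ on $\Y$ that vanishes on $\Y B^++\C1+F_{n-1}$ and takes the value $(x,y)$ on every element with symbol $xt^n$. Put $A_U(v)=(\varphi\otimes\id)L_U(v)$. By \eqref{eq:R-symbol},
\[
 A_U(v)=-\pi_U(y)\,v^{-n-1}+O(v^{-n-2}).
\]
Since $(\varepsilon\otimes\id)\cR=1$, the coefficients of $\cS(v)-K(v)$ lie in $B^+$. Applying $\varphi$ to the identity $L_W(-v)\cS(v)=K(v)L_V(v)$, we obtain
\[
 A_W(-v)K(v)=K(v)A_V(v).
\]
Define $A'_U(v)$ in the same way from $y'\in\fl_m^\perp$. Then $A_V(v)A'_V(v)$ and $A_W(-v)A'_W(-v)$ have the same trace. The coefficient of $v^{-n-m-2}$ gives $(y,y')=(-1)^{n+m}(y,y')$. Thus
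\begin{equation}\label{eq:lower}
 \fl_n^\perp\subset\fl_m\qquad\text{if $n+m$ is odd}.
\end{equation}

\emph{Step 3: conclusion.}
By \eqref{eq:upper} and \eqref{eq:lower}, we have $\fl_m=\fl_n^\perp$ whenever $n+m$ is odd. So $\fl_n=\fl_0$ for even $n$, and $\fl_n=\fl_0^\perp$ for odd $n$.

Let $B''$ be a right coideal subalgebra intertwined by $K$, and apply Step~1 to the algebra $B'$ generated by $B$ and $B''$. We get $\fl'_m\subset(\fl'_{m+1})^\perp\subset\fl_{m+1}^\perp=\fl_m$. Hence $B'=B$, that is, $B''\subset B$. Taking $B''=\rU(\fs)$ shows that $\fs\subset B\cap\g=\fl_0$. The opposite inclusion holds because $K$ intertwines $B$. Finally, $[\fl_1,\fl_1]\subset\fl_2$ says that $[\fs^\perp,\fs^\perp]\subset\fs$.
\end{proof}

\section{Solutions attached to symmetric pairs}\label{sec:symmetric}

In \S\ref{ssec:density} and \S\ref{ssec:existence}, we fix $\omega$ and $\zeta$ and write $\B=\B_{\omega,\zeta}$.

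\subsection{Restriction at a generic point}\label{ssec:density}

The following lemma is a rational counterpart of the generic irreducibility theorem of \cite{AV}. We extend $\sigma_u$, $\iota$ and $\omega$ linearly over $\C[u,u^{-1}]$.

\begin{lemma}\label{lem:density}
\begin{enumerate}[label=\textup{(\alph*)}]
\item There are $\beta_j\in\B[u,u^{-1}]$ such that $\sigma_u(\beta_j)$ and $\sigma_u(\iota\omega\beta_j)$ lie in $\Y[u^{-1}]$ and have the same constant term, and these constant terms generate $\Y$.
\item For $\Y$-modules $N,N'$, we have $\Hom_\B(N(u),N'(u))=\Hom_\Y(N,N')\otimes\C(u)$. If $N$ is irreducible, then $N(u)$ is irreducible over $\B\otimes\C(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\omega\ne\id$. By \eqref{eq:b},
\[
 \sigma_ub(y)=uy+\J(y)+[Z,y],\qquad \sigma_u\iota\omega\, b(y)=uy+\J(y)-[Z,y].
\]
For $x\in\kk$ and $y,y'\in\pp$, take the elements
\[
 x,\qquad u^{-1}b(y),\qquad u^{-1}[b(y),b(y')]-u[y,y'].
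\]
Since $Z$ commutes with $[y,y']\in\kk$, the constant terms are $x$, $y$ and $2\J([y,y'])$ in both cases. They generate $\Y$, because $[\pp,\pp]=\kk\neq0$ and $\g$ is simple. For $\omega=\id$, take $x$ and $u^{-1}\mathcal G(x)-ux$ with $x\in\g$. By \eqref{eq:G-shift}, the constant terms are $x$ and $2\J(x)$ in both cases.

(b) The $\C(u)$-span of $\pi_{N(u)}(\B)$ is a subalgebra of $\pi_N(\Y)\otimes\C(u)$. By (a), it contains elements that are regular at infinity and whose values there form a basis of $\pi_N(\Y)$. Such elements are linearly independent over $\C(u)$, so the two algebras coincide. This proves the second statement. Applied to $N\oplus N'$, it proves the first.
\end{proof}

\subsection{Existence}\label{ssec:existence}

Choose Chevalley generators $e_i,f_i$ such that $\omega(e_i)=\epsilon_ie_{i'}$ and $\omega(f_i)=\epsilon_if_{i'}$, for a diagram involution $i\mapsto i'$ and signs $\epsilon_i$; see \cite[Ch.~8]{Kac90}. Let $\fh$ be the corresponding Cartan subalgebra, and let $\vartheta$ be the anti-involution that fixes $\fh$ and exchanges $e_i$ and $f_i$. Then $\vartheta$, $\iota$ and $\omega$ commute on $\Y$. The half-sum $\rho^\vee$ of the positive coroots lies in $\kk$. Since $\zeta$ commutes with $\rho^\vee$, it lies in $\fh$, and so $\vartheta(Z)=Z$.

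For an irreducible module $U$ with highest weight vector $\xi$, let $\chi_U(y)$ be the coefficient of $\xi$ in the weight decomposition of $y\xi$.

\begin{lemma}\label{lem:coefficient}
We have $\chi_U(\iota\omega b)=\chi_U(b)$ for all $b\in\B$.
\end{lemma}

\begin{proof}
The anti-involution $\vartheta\iota\omega$ preserves $\B$. Indeed, it preserves $\kk$, and it sends $b(y)$ to $b(\vartheta y)$ if $\omega\ne\id$, and $\mathcal G(x)$ to $\mathcal G(\vartheta x)$ if $\omega=\id$.

Let $(A,\kappa)$ be either $(\Y,\vartheta)$ or $(\B,\vartheta\iota\omega)$, and write $\gr A=\rU(\fl)$. Grade $A$ by $\ad\rho^\vee$ and put $I=A_{<0}A+AA_{>0}$. Then $\kappa(I)=I$ and $\chi_U(I)=0$. The space $\gr(A/I)$ is a quotient of $\rU(\fl\cap\fh[t])$, on which $\kappa$ acts trivially. Thus $\kappa$ is a locally unipotent involution of $A/I$, and so it is the identity. Hence $\chi_U\circ\kappa=\chi_U$ on $A$. The two cases together give $\chi_U(\iota\omega b)=\chi_U(\vartheta\iota\omega b)=\chi_U(b)$.
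\end{proof}

We prove the reflection equation for two irreducible modules $V,V'$ at once. With $W=V^{\iota\omega}$ and $W'=V'^{\,\iota\omega}$, it reads
\begin{equation}\label{eq:mixed}
\begin{split}
 &K^V_1(u)\,\check R_{W'V}(-u-v)\,K^{V'}_1(v)\,\check R_{VV'}(u-v)\\
 &\qquad=\check R_{W'W}(u-v)\,K^{V'}_1(v)\,\check R_{WV'}(-u-v)\,K^V_1(u).
\end{split}
\end{equation}
As in \cite{DM03,AV}, it follows from the uniqueness of intertwiners.

\begin{proposition}\label{prop:sym-existence}
For every irreducible $V$, there is a unique rational $\B$-intertwiner
\[
 K^V_{\omega,\zeta}(u):V(u)\longrightarrow V^{\iota\omega}(-u)
\]
with $K^V_{\omega,\zeta}(\infty)=1$. These intertwiners satisfy \eqref{eq:mixed}. If $\dim V>1$, then $B(K^V_{\omega,\zeta})=\B$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:density}(b), the modules $V(u)$ and $V(u)^{\iota\omega}=V^{\iota\omega}(-u)$ are irreducible over $\B\otimes\C(u)$, with only scalar endomorphisms. By Lemma~\ref{lem:coefficient}, applied to $V(c)$ for all $c\in\C$, they have the same matrix coefficient $\chi$ at $\xi$. In both modules the annihilator of $\xi$ is therefore $\{b:\chi(\B b)=0\}$. So there is a unique isomorphism $K(u)$ with $K(u)\xi=\xi$. By Lemma~\ref{lem:density}(a), the leading coefficient of $K$ at infinity commutes with $\pi_V(\Y)$, and hence it is a nonzero scalar. As $K\xi=\xi$, we get $K(\infty)=1$.

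Since $\B$ is a right coideal, both sides of \eqref{eq:mixed} are invertible $\B$-intertwiners. Fix a generic value $s$ of $u-v$. Their common source is $(V(s)\otimes V')(v)$, so they are proportional by Lemma~\ref{lem:density}(b). The highest weight vectors $\xi,\xi'$ of $V,V'$ are also those of $W,W'$, and both sides fix $\xi\otimes\xi'$. Hence they are equal.

Finally, $\B\subset B(K)$ by Theorem~\ref{thm:B}. Thus $\kk\subset\fs$ and $\pp\subset\fs^\perp$. Both inclusions are equalities by dimension, so $\gr\B=\gr B(K)$.
\end{proof}

We omit the superscript $V$ when it is clear, and write $K_\id=K_{\id,0}$. If $V^\omega\cong V^\tau$, we identify $V^{\iota\omega}$ with $V^{\iota\tau}$; this identification is unique up to a scalar.

\subsection{Nondegenerate symmetry algebras}

\begin{proposition}\label{prop:nondegenerate}
Let $K$ be a rational $K$-matrix with $\fs\cap\fs^\perp=0$. Then $\fs=\g^\omega$ for an involution $\omega$ with $V^\omega\cong V^\tau$, and $K$ is proportional to $K_{\omega,\zeta}$ for some $\zeta$.
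\end{proposition}

\begin{proof}
By Theorem~\ref{thm:B}, the decomposition $\g=\fs\oplus\fs^\perp$ defines an involution $\omega$. By Theorem~\ref{thm:Lu}, $B(K)=\sigma_a(\B_{\omega,\zeta})$ for some $a$ and $\zeta$. Hence
\[
 K(u-a)K_{\omega,\zeta}(u)^{-1}:V^{\iota\omega}(-u)\longrightarrow W(2a-u)
\]
intertwines $\B_{\omega,\zeta}$. By Lemma~\ref{lem:density}(b), it is a scalar function times an isomorphism of $\Y$-modules $V^{\iota\omega}\cong W(2a)$.

The element $\sum_rx_r\J(x^r)$ is fixed by all automorphisms of $\g$, so it has the same trace on $V^{\iota\omega}$ and on $W=V^{\iota\tau}$. Its trace on $W(2a)$ differs from this by $2a\tr_W(C_\g)$. Since $\tr_W(C_\g)\ne0$, we get $a=0$.
\end{proof}

\section{Solutions attached to nilpotent elements}\label{sec:nilpotent}

In this section we take $W=V^\iota$, except in Lemma~\ref{lem:degeneration}. We identify $\g$ with its image in $\End V$. The solution $K_\id$ is $G$-invariant. Let $\cN$ be the set of rational $K$-matrices whose orbit closure contains $K_\id$. Invariant polynomials are constant on orbit closures, so
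\begin{equation}\label{eq:invariants}
 \det K=\det K_\id,\qquad \tr(K_\id^{-1}K)=\dim V\qquad(K\in\cN).
\end{equation}
For a rational $\End V$-valued function $X$, take the coefficient of $u^1$ in its expansion at infinity. Let $\mathsf e(X)\in\g$ be the orthogonal projection of this coefficient with respect to the trace form. The map $\mathsf e$ is $\C$-linear and $G$-equivariant, and $\mathsf e(K_\id)=0$.

\subsection{Existence}

We construct a group-like element in a completion of a quotient coalgebra of $\Y$, and apply it to $K_\id$. Put $\B=\B_{\id,0}$ and $\mathcal C=\Y/\Y\B^+$. By Lemma~\ref{lem:coideal}, $\mathcal C$ is a left $\Y$-module and a coalgebra. Since $\g\subset\B^+$, the left action of $\g$ on $\mathcal C$ agrees with the adjoint action.

Let $E\ne0$ satisfy $(\ad E)^3=0$, and complete it to an $\mathfrak{sl}_2$-triple with semisimple element $H$. In this subsection, \emph{weight} means eigenvalue of $H$. The weights of $\g$ lie between $-2$ and $2$.

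\begin{lemma}\label{lem:divided}
There are $c_n\in\mathcal C$ of weight $2n$, for $n\geqslant0$, such that $c_0$ is the class of $1$, $c_1$ is the class of $-\frac12\J(E)$, and $\Delta(c_n)=\sum_{i=0}^nc_i\otimes c_{n-i}$.
\end{lemma}

\begin{proof}
The element $c_1$ is primitive because $\g\subset\B^+$. Put $\mathcal C^+=\ker\varepsilon$ and $\nabla c=\Delta c-c\otimes c_0-c_0\otimes c$, and consider the filtered complex
\[
 \mathcal C^+\xrightarrow{\ \nabla\ }(\mathcal C^+)^{\otimes2}
 \xrightarrow{\ \nabla\otimes1-1\otimes\nabla\ }(\mathcal C^+)^{\otimes3}.
\]
Its maps preserve weights. Suppose that $n\geqslant2$ and that $c_0,\dots,c_{n-1}$ are constructed. Then $z_n=\sum_{0<i<n}c_i\otimes c_{n-i}$ is a cocycle of weight $2n$, and we must show that it is a coboundary.

By Lemma~\ref{lem:coideal}, symmetrization identifies the coalgebra $\gr\mathcal C$ with the symmetric coalgebra of $\mathfrak m=t\g[t^2]$, compatibly with degrees and weights. The middle cohomology of the associated graded complex is therefore $\Lambda^2\mathfrak m$, and the class of a cocycle is given by antisymmetrization \cite[Prop.~2.2]{Dri90}. This cohomology vanishes in weights greater than $4$ and in degrees less than $2$.

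If the symbol of a cocycle is a coboundary, we can lower its filtration degree by subtracting a coboundary. By induction on the degree, a cocycle is a coboundary if it has weight greater than $4$, or degree less than $2$. This settles $n\geqslant3$. The cocycle $z_2=c_1\otimes c_1$ has degree $2$ and a symmetric symbol. It is thus cohomologous to a cocycle of degree less than $2$, which settles $n=2$.
\end{proof}

The Yangian acts on linear maps between its modules by $y\cdot f=\sum y_{(1)}fS(y_{(2)})$, where $S$ is the antipode. Homomorphisms of $\Y$-modules are invariant, and
\begin{equation}\label{eq:rules}
 y\cdot(ff')=\sum(y_{(1)}\cdot f)(y_{(2)}\cdot f'),\qquad y\cdot(f\otimes1)=(y\cdot f)\otimes1.
\end{equation}
Since $\Delta(\B)\subset\B\otimes\Y$, the $\B$-intertwiner $K_\id(u):V(u)\to W(-u)$ is killed by $\B^+$. So $c\cdot K_\id$ is defined for $c\in\mathcal C$.

\begin{proposition}\label{prop:nil-existence}
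For every irreducible $V$, the sum
\[
 K^V_E(u)=\sum_{n\geqslant0}c_n\cdot K^V_\id(u)
\]
is finite, and these matrices satisfy \eqref{eq:mixed} with $\omega=\id$. If $\dim V>1$, then $K_E\in\cN$ and $\mathsf e(K_E)=E$.
\end{proposition}

\begin{proof}
The $n$th term has weight $2n$, so it vanishes for large $n$. Apply a lift of $c_n$ to both sides of \eqref{eq:mixed} for $K_\id$. By \eqref{eq:rules} and Lemma~\ref{lem:divided}, on each side this replaces the pair $(K^V_\id,K^{V'}_\id)$ by $(c_i\cdot K^V_\id,c_j\cdot K^{V'}_\id)$, summed over $i+j=n$. The sum over $n$ is \eqref{eq:mixed} for $K_E$.

The cocharacter defined by $H$ contracts $K_E$ to $K_\id$. Hence $\det K_E=\det K_\id$, and $K_E\in\cN$. Since $K_\id$ commutes with $\g$, we have
\[
 \J(E)\cdot K_\id=\pi_{W(-u)}(\J(E))\,K_\id-K_\id\,\pi_{V(u)}(\J(E)).
\]
Writing $\J(E)$ for its action on $V$, we obtain
\begin{equation}\label{eq:first-term}
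 c_1\cdot K_\id=uEK_\id+\tfrac12\bigl(\J(E)K_\id+K_\id\J(E)\bigr)=uE+O(1).
\end{equation}
The terms with $n\geqslant2$ have weights that do not occur in $\g$, so $\mathsf e$ kills them. Thus $\mathsf e(K_E)=E$.
\end{proof}

\subsection{Degenerate symmetry algebras}

\begin{lemma}\label{lem:degeneration}
Let $\tau$ be arbitrary, and let $K$ be a rational $K$-matrix with $\fs\cap\fs^\perp\ne0$. Then $V^\tau\cong V$, and $K$ is proportional to an element of $\cN$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:B}, $\fs+\fs^\perp$ is a proper subalgebra of $\g$. Let $\qq$ be a maximal subalgebra containing it. Then
\[
 0\ne\qq^\perp\subset\fs\cap\fs^\perp\subset\qq.
\]
A maximal subalgebra is parabolic or reductive in $\g$ \cite[Ch.~VIII, \S10]{Bou}. In the second case it is semisimple, since otherwise it would lie in a proper Levi subalgebra and would not be maximal. The invariant form is nondegenerate on a semisimple subalgebra, but it is degenerate on $\qq$. Hence $\qq$ is parabolic, and its nilradical $\qq^\perp$ kills $K$.

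Choose a cocharacter $\lambda$ of $G$ such that $\qq$ is the sum of the nonnegative weight spaces of $\lambda$ in $\g$. In a nontrivial irreducible $G$-module, the vectors killed by $\qq^\perp$ form the top weight space of $\lambda$. Their weight is positive because $\g$ is simple. Therefore $K^\circ=\lim_{z\to0}\lambda(z)\cdot K$ exists and is $G$-invariant. It solves \eqref{eq:RE}, and $\det K^\circ=\det K$. By Proposition~\ref{prop:nondegenerate}, we have $V^\tau\cong V$ and $K^\circ=fK_\id$ for a rational function $f$. Then $f^{-1}K\in\cN$.
\end{proof}

\subsection{Deformations of the invariant solution}

\begin{lemma}\label{lem:tangent}
Let $X\ne0$ be a rational $\End V$-valued function such that
\[
 D(X,K_\id)+D(K_\id,X)=0,\qquad \tr(K_\id^{-1}X)=0.
\]
Then $X=ux+O(1)$ for a nonzero $x\in\g$. In particular, $\mathsf e(X)\ne0$.
\end{lemma}

\begin{proof}
Write $X=u^dT+O(u^{d-1})$ with $d\in\mathbb Z$ and $T\ne0$. Since $K_\id(\infty)=1$, we have $\tr T=0$.

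\emph{Step 1: $T\in\g$.}
Put $u=v+s$ and let $v\to\infty$. By \eqref{eq:WW} and \eqref{eq:D}, the coefficient of $v^d$ gives $[T_1+T_2,R_{VV}(s)]=0$. So $T_1+T_2$ commutes with every $\cR_n$ on $V\otimes V$. For $\cR_0=\Omega$ this says that
\[
 \sum_r[T,x_r]\otimes x^r=-\sum_rx_r\otimes[T,x^r],
\]
whence $[T,\g]\subset\g$. All derivations of $\g$ are inner, so $T=x+T'$, where $x\in\g$ and $T'$ commutes with $\g$. The operator $x_1+x_2$ commutes with $\cR_1$, and hence so does $T'_1+T'_2$. By \eqref{eq:R-symbol},
\[
 \sum_rx_r\otimes[T',\J(x^r)]=\sum_r[T',\J(x_r)]\otimes x^r,
\]
so $[T',\J(\g)]\subset\g$. But $\tr(y[T',\J(y')])=0$ for all $y,y'\in\g$, because $T'$ commutes with $y$. Thus $T'$ commutes with $\Y$. It is a scalar of trace zero, and so $T=x$.

\emph{Step 2: $d=1$.}
Put $u=za$ and $v=zb$, with $a,b$ generic, and let $z\to\infty$. In \eqref{eq:D}, the two $R$-matrix factors depending on $u-v$ have the form $1+z^{-1}r+O(z^{-2})$. The two depending on $u+v$ have the form $1-z^{-1}r'+O(z^{-2})$. Up to scalar summands, $r=\Omega/(a-b)$ and $r'=\Omega/(a+b)$. The terms in which all these factors are replaced by $1$ cancel exactly. Hence the coefficient of $z^{d-1}$ in $D(X,K_\id)+D(K_\id,X)$ is
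\[
 a^d[x_1,r-r']+b^d[x_2,r+r']=\frac{2(a^db-ab^d)}{a^2-b^2}\,[x_1,\Omega],
\]
where we used $[x_2,\Omega]=-[x_1,\Omega]$. Since $[x_1,\Omega]\ne0$, we get $d=1$.
\end{proof}

\begin{proposition}\label{prop:nil-classification}
The map $\mathsf e$ is a bijection from $\cN$ onto $\{E\in\g:(\ad E)^3=0\}$. In particular, $\cN$ consists of $K_\id$ and the $K_E$, and $K_E$ does not depend on the choices in its construction. The symmetry algebra of $K_E$ is $\g_E$.
\end{proposition}

\begin{proof}
\emph{Step 1: injectivity.}
We use the argument behind Luna's slice theorem at a fixed point \cite{Lun73}. Let $K,K'\in\cN$, and let $\mathcal Z$ be the union of their orbit closures. It is an affine $G$-variety, and each of its irreducible components contains $K_\id$. Let $\mathfrak M\subset\C[\mathcal Z]$ be the maximal ideal of this point. Then $\C[\mathcal Z]^G=\C$, and $\bigcap_n\mathfrak M^n=0$ by Krull's theorem.

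All points of $\mathcal Z$ satisfy \eqref{eq:RE} and \eqref{eq:invariants}. By Lemma~\ref{lem:tangent}, $\mathsf e$ is injective on the Zariski tangent space of $\mathcal Z$ at $K_\id$. Hence $\mathsf e^*:\C[\g]\to\C[\mathcal Z]/\mathfrak M^n$ is surjective for every $n$.

Each isotypic component of $\C[\mathcal Z]$ is a finitely generated module over $\C[\mathcal Z]^G$, so it is finite-dimensional. It therefore meets $\mathfrak M^n$ trivially for large $n$. By complete reducibility, it lies in the image of $\mathsf e^*:\C[\g]\to\C[\mathcal Z]$. Thus $\mathsf e$ is a closed embedding of $\mathcal Z$, and $\mathsf e(K)=\mathsf e(K')$ implies $K=K'$.

\emph{Step 2: the image.}
Let $K\in\cN$ with $E=\mathsf e(K)\neq0$. The orbit closure of $E$ contains $0$, so $E$ is nilpotent. By Step~1, $K$ and $E$ have the same stabilizer in $G$. Hence $\fs=\g_E$ and $\fs^\perp=[E,\g]$, and Theorem~\ref{thm:B} gives
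\begin{equation}\label{eq:height}
 \bigl[[E,\g],[E,\g]\bigr]\subset\g_E.
\end{equation}
Complete $E$ to an $\mathfrak{sl}_2$-triple. Its semisimple element $H$ lies in $[E,\g]$. Suppose that $\g$ contains an irreducible $\mathfrak{sl}_2$-module of highest weight $j\geqslant3$, and let $y\ne0$ be a vector of weight $2-j$ in it. Then $y\in[E,\g]$, but $[H,y]=(2-j)y$ is not killed by $E$. This contradicts \eqref{eq:height}. Hence $(\ad E)^3=0$. Conversely, every such $E$ occurs by Proposition~\ref{prop:nil-existence}.
\end{proof}

\section{The classification and its consequences}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
\emph{Step 1: rational solutions.}
The listed matrices are $K$-matrices by Propositions~\ref{prop:sym-existence} and~\ref{prop:nil-existence}. Every rational $K$-matrix is proportional to one of them, by Proposition~\ref{prop:nondegenerate}, Lemma~\ref{lem:degeneration} and Proposition~\ref{prop:nil-classification}.

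Proportional solutions have the same algebra $B(K)$. In family (I), this algebra is $\B_{\omega,\zeta}$, and it determines $(\omega,\zeta)$. In family (II), proportional solutions are equal by \eqref{eq:invariants}, and $E=\mathsf e(K_E)$. The two families are disjoint, since $E\in\fs\cap\fs^\perp$ for $K_E$.

\emph{Step 2: meromorphic solutions.}
Let $K$ be meromorphic. Write $K=\sum_if_iK^i$, where the $K^i$ are rational and the scalar functions $f_i$ are linearly independent over $\C(u)$. The products $f_i(u)f_j(v)$ are linearly independent over $\C(u,v)$, as one sees by fixing one variable at a time. Hence $D(K^i,K^j)=0$ for all $i,j$. Let $\mathcal L$ be the $\C(u)$-span of the $K^i$. Then $D$ vanishes on $\mathcal L\times\mathcal L$, so every invertible element of $\mathcal L$ is a rational $K$-matrix. One such element is $\sum_if_i(u_0)K^i$, for generic $u_0$. It remains to prove that $\dim\mathcal L=1$.

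Suppose that $\mathcal L$ contains some $K_{\omega,\zeta}$. By Lemma~\ref{lem:intertwine}, every element of $\mathcal L$ intertwines $\B_{\omega,\zeta}$. So $\dim\mathcal L=1$ by Lemma~\ref{lem:density}(b).

Otherwise, every invertible element of $\mathcal L$ is proportional to an element of $\cN$. Fix $K_E\in\mathcal L$. If $\dim\mathcal L>1$, there is a nonzero $X\in\mathcal L$ with $\tr(K_\id^{-1}X)=0$. Since $\C(u)$ is infinite-dimensional over $\C$, there is a nonzero $f\in\C(u)$ with $\mathsf e(fX)=0$. After multiplying $f$ by a generic constant, we may assume that $K_E+fX$ is invertible. It is then proportional to an element of $\cN$, and the factor is $1$ by \eqref{eq:invariants}. As $\mathsf e(K_E+fX)=E$, Proposition~\ref{prop:nil-classification} gives $fX=0$, a contradiction.
\end{proof}

Unitarity, and the existence of compatible solutions for the other modules, are often imposed on a $K$-matrix as additional conditions. They are in fact automatic.

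\begin{corollary}\label{cor:unitary}
Up to a scalar factor, every $K$-matrix is a member of a family of rational maps $K^U(u):U(u)\to U^{\iota\omega}(-u)$, where $\omega$ is a fixed involution and $U$ runs over all irreducible modules, such that \eqref{eq:mixed} holds and
\[
 K^{U^{\iota\omega}}(-u)\,K^U(u)=1.
\]
Its leading coefficient at infinity is invertible if and only if it belongs to family \textup{(I)}.
\end{corollary}

\begin{proof}
The families were constructed in Propositions~\ref{prop:sym-existence} and~\ref{prop:nil-existence}. In family (I), the displayed product is a $\B_{\omega,\zeta}$-endomorphism of $U(u)$ with value $1$ at infinity, so it equals $1$.

In family (II), we may assume that $\dim U>1$. Invert \eqref{eq:RE} and change the signs of $u$ and $v$. This shows that $K^U_E(-u)^{-1}$ is a $K$-matrix for $U^\iota$. Its $H$-weights are even and nonnegative. Its component of weight zero is $K^{U^\iota}_\id$, and by \eqref{eq:first-term} its component of weight two is $uE+O(1)$. So it equals $K^{U^\iota}_E$ by Proposition~\ref{prop:nil-classification}.

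Finally, $K_{\omega,\zeta}(\infty)=1$, whereas $K_E$ has a pole at infinity and $\det K_E$ does not.
\end{proof}

\begin{example}
Suppose that $\J$ acts by zero on $V$. Then $V$ is irreducible over $\g$, so $V^\iota=V$ and $K_\id=1$. If $E^2=0$ on $V$, then the $H$-weights of $\End V$ are at most $2$, and \eqref{eq:first-term} gives
\[
 K_E(u)=1+uE.
\]
For the vector representation of $\mathfrak{sl}_N$, these are the triangular solutions of \cite{AAC04}. The same formula gives a $K$-matrix for the $7$-dimensional module of type $\mathsf G_2$ and the $26$-dimensional module of type $\mathsf F_4$, with $E$ a long root vector. These two types have no Hermitian symmetric pairs, so here family (I) has no central parameter that could be sent to infinity to produce $K_E$. For the $7$-dimensional module, every $K$-matrix is conjugate, up to a scalar, to $1$, to $1+uE$, or to the solution with symmetry algebra $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$.
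\end{example}

\end{document}
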